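\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Li}{L^{\infty}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\hfill $\blacksquare$\medskip}
\newenvironment{remark}{\textbf{Remark.}}{}

\begin{document}
\title{Twisting of locally compact quantum groups.\\
A short proof of the deformation of the Haar measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of P. Fima and L. Vainerman on the
twist of a locally compact quantum group by a bicharacter of a stable
co-subgroup. It yields both Haar weights, the multiplicative unitary, the
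scaling group and the scaling constant. After tensoring with $B(L^2(\R))$,
the deformation of the Haar weight becomes conjugation by a unitary, and
this unitary makes the 2-cocycle invariant under the modular group. What
remains is a computation with bounded operators. The same proof works for
every continuous 2-cocycle of the co-subgroup.
\end{abstract}

\section{Introduction}

Pontrjagin duality was carried beyond abelian locally compact (l.c.) groups
by the theory of Kac algebras \cite{ES}, and later by the l.c. quantum groups
of J. Kustermans and S. Vaes \cite{KV1}, \cite{KV2}. Both theories take the
existence of Haar weights as an axiom. Any construction of examples must
therefore produce these weights, and this is usually its hardest part.

Twisting is such a construction. If $\Omega$ is a unitary 2-cocycle on a l.c.
quantum group $(M,\Delta)$, then $\Delta_\Omega=\Omega\Delta(\cdot)\Omega^*$ is
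coassociative for algebraic reasons, and the problem is to find its invariant
weights. Following ideas of M. Rieffel \cite{Rief} and M. Landstad
\cite{Land}, M. Enock and L. Vainerman \cite{EV}, \cite{Vain} took $\Omega$
from a commutative subalgebra $\Li(G)\subset M$. They showed that the Haar
weight does not change if its modular group fixes this subalgebra. P. Fima
and L. Vainerman allowed the modular group to act on $\Li(G)$ by translations.
Their main theorem \cite[Theorem 1]{FV} gives the twisted Haar weights as
perturbations of the original ones by explicit Connes cocycles, and computes
the twisted multiplicative unitary and scaling data.

The proof in \cite{FV} writes the new left weight as
$\varphi(A^{1/2}\cdot A^{1/2})$, with $A$ unbounded, using the Radon--Nikodym
theorem of S. Vaes \cite{Vaes}. It works with two special cores for the G.N.S.
map and with tensor products of such weights. It then continues the 2-cocycle
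analytically to an unbounded operator, whose modulus cancels against a power
of $A$. Afterwards K. De Commer \cite{DC} proved that every 2-cocycle twist is
a l.c. quantum group. That much more general result rests on his theory of
Galois objects, and its formulas involve the modular objects of a twisted group
von Neumann algebra, which have to be computed in each case. A. Skalski and
A. Viselter \cite{SV} take this route for continuous 2-cocycles on abelian
groups.

Here we prove the whole theorem of Fima and Vainerman without these tools.
On $M\ot B(L^2(\R))$, a Connes cocycle $(u_t)$ becomes the coboundary of the
unitary $w=(s\mapsto u_s)$. So the two weights to be compared differ only by
conjugation by $w$. Our observation is that the same conjugation replaces the
2-cocycle $\Psi(g,h)$ by
$$
\overline{\Psi(h,\gamma_s^{-1})}\,\Psi(g,h)\,\Psi(gh,\gamma_s^{-1})
=\Psi(g,h\gamma_s^{-1}),
$$
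where $\gamma_s\in G$ is the translation induced by the modular group. The
equality is just the 2-cocycle identity, and the right-hand side is invariant
under the modular group of the enlarged algebra. We are thus back in the
situation of Enock and Vainerman, where a check on elementary tensors
suffices. No analytic continuation is needed, and nothing unbounded appears
except the weights and their G.N.S. maps.

The passage from a cocycle to a coboundary is a device of A. Connes \cite{Con},
see also \cite{CT}. The check on elementary tensors in Lemma \ref{Fixed} is the
bounded case of a computation in \cite[Lemma 5]{FV}, and we identify the scaling
group as in \cite{FV}. Both arguments are given in full. Relation (\ref{key})
below is an instance of an identity of De Commer, see \cite[Section 2.2]{SV}.
The new step is the reduction of the general case to the invariant one. We do
not revisit the other parts of \cite{FV}, on Rieffel's deformation and on
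examples, which take the twisting theorem as their starting point.

Section 2 fixes notation, lists the standard facts that we use and states the
theorem. Section 3 contains the proof. Two routine facts on G.N.S. maps are
verified in the Appendix.

\section{Preliminaries and main results}

\subsection{Notations}

The symbol $\ot$ stands for tensor products of Hilbert spaces and of von Neumann
algebras, and $\iota$ for the identity map. We use the leg numbering notation,
and write $\omega_{\xi,\eta}(a)=\langle a\xi,\eta\rangle$ and
$\eta^*=\langle\,\cdot\,,\eta\rangle$. For a vector $\zeta$, the operator
$\xi\mapsto\xi\ot\zeta$ is denoted by $1\ot\zeta$. All weights are normal,
semi-finite and faithful, and $\NN_\theta=\{x\mid\theta(x^*x)<\infty\}$. As in
\cite{FV}, groups are second countable and preduals are separable.

\subsection{Weights \cite{Haa}, \cite{Str}, \cite{Tak}}

Let $\theta$ be a weight on a von Neumann algebra $N$, with modular group
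$\sigma^\theta$. A \textit{$\sigma^\theta$-cocycle} is a strongly continuous
family of unitaries $u_t\in N$ with $u_{s+t}=u_s\sigma^\theta_s(u_t)$. By
Connes' theorem, there is then exactly one weight $\theta'$ with
$[D\theta':D\theta]_t=u_t$, and $\sigma_t^{\theta'}=u_t\sigma_t^\theta(\cdot)u_t^*$.
For a unitary $w\in N$ and a weight $\kappa$ on another algebra, one has
$\sigma_t^{\theta\ot\kappa}=\sigma_t^\theta\ot\sigma_t^\kappa$ and
\begin{equation}\label{Connes}
[D\theta(w^*\cdot w):D\theta]_t=w\sigma^\theta_t(w^*),\qquad
[D(\theta'\ot\kappa):D(\theta\ot\kappa)]_t=u_t\ot1 .
\end{equation}

Let $N$ act in standard form on $L$, with conjugation $J_N$. Every weight
$\theta$ has a \textit{canonical} G.N.S. map $\Lambda_\theta:\NN_\theta\to L$,
the one whose representation, modular conjugation and positive cone are those
of the standard form. Its graph is closed for the $\sigma$-weak and weak
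topologies. Tensor products of canonical G.N.S. maps are canonical
(Proposition \ref{Tensor}). Since $wJ_NwJ_N$ is the standard implementation of
the inner automorphism given by a unitary $w$, we have
\begin{equation}\label{conj}
\Lambda_{\theta(w^*\cdot w)}(x)=J_NwJ_N\,\Lambda_\theta(xw)
\qquad\text{whenever }xw\in\NN_\theta .
\end{equation}
In particular, if $b$ is fixed by $\sigma^\theta$ and $x\in\NN_\theta$, then
$xb^*\in\NN_\theta$ and
\begin{equation}\label{centr}
\Lambda_\theta(xb^*)=J_NbJ_N\,\Lambda_\theta(x).
\end{equation}

Let $H$ be a Hilbert space, $X\in B(H)\ot N$ and $T\in B(H,H\ot L)$. We write
$(\iota\ot\Lambda_\theta)(X)=T$ if, for all $\xi,\eta\in H$,
$$
(\omega_{\xi,\eta}\ot\iota)(X)\in\NN_\theta\quad\text{and}\quad
\Lambda_\theta\big((\omega_{\xi,\eta}\ot\iota)(X)\big)=(\eta^*\ot1)T\xi .
$$
The rules for this notation are in Proposition \ref{Slice}.

\subsection{Locally compact quantum groups \cite{KV1}, \cite{KV2}}

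A l.c. quantum group consists of a von Neumann algebra $M$ and a coassociative
normal unital $*$-homomorphism $\Delta:M\to M\ot M$ admitting a left invariant
weight $\varphi$ and a right invariant weight $\psi$. Left invariance means
$$
\varphi\big((\omega\ot\iota)\Delta(x^*x)\big)=\omega(1)\varphi(x^*x)
\qquad(x\in\NN_\varphi,\ \omega\in M_*^+).
$$
Right invariance is left invariance for the flipped comultiplication
$\Delta^{\op}$. Thus $(M,\Delta^{\op})$ is a l.c. quantum group with left
invariant weight $\psi$.

We take the G.N.S. space $H$ of $\varphi$ as the standard form of $M$, and write
$\Lambda$, $J$, $\sigma$ for the G.N.S. map, modular conjugation and modular
group of $\varphi$. The \textit{multiplicative unitary} $W$ is characterized by
\begin{equation}\label{defW}
(\iota\ot\Lambda)(\Delta(x))=W^*(1\ot\Lambda(x))\qquad(x\in\NN_\varphi),
\end{equation}
which is the sliced form of
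$W^*(\Lambda(y)\ot\Lambda(x))=(\Lambda\ot\Lambda)(\Delta(x)(y\ot1))$. With $R$
the unitary antipode and $\hat J$ the modular conjugation of the dual left
weight, one has
\begin{equation}\label{WJ}
\Delta(x)=W^*(1\ot x)W,\quad
W^*=(\hat J\ot J)W(\hat J\ot J),\quad
R(x)=\hat Jx^*\hat J .
\end{equation}
We choose $\psi=\varphi\circ R$, whose modular group is
$\sigma'_t=R\sigma_{-t}R$. The \textit{scaling group} $\tau$ and the
\textit{scaling constant} $\nu$ are determined by
\begin{equation}\label{scaling}
\Delta\circ\sigma_t=(\tau_t\ot\sigma_t)\circ\Delta,\qquad
\varphi\circ\tau_t=\nu^{-t}\varphi .
\end{equation}

\subsection{Main results}\label{Main}

Let $G$ be a l.c. group and $\Delta_G(f)(g,h)=f(gh)$. Following \cite{FV}, $G$ is
a \textit{co-subgroup} of $(M,\Delta)$ if we are given a faithful normal unital
$*$-homomorphism $\alpha:\Li(G)\to M$ with
$\Delta\circ\alpha=(\alpha\ot\alpha)\circ\Delta_G$. We identify $\Li(G)$ with its
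image. An embedding of l.c. quantum groups intertwines their scaling groups
and their unitary antipodes (\cite[Proposition 5.45]{KV1}, in its von Neumann
algebraic form). So
\begin{equation}\label{tauR}
\tau_t(f)=f,\qquad R(f)(g)=f(g^{-1})\qquad(f\in\Li(G)).
\end{equation}
The co-subgroup is \textit{stable} if there is a continuous homomorphism
$t\mapsto\gamma_t$ from $\R$ to $G$ for which the first of the following
formulas holds. The second then follows from (\ref{tauR}):
\begin{equation}\label{stable}
\sigma_t(f)(g)=f(g\gamma_t^{-1}),\qquad\sigma'_t(f)(g)=f(\gamma_t^{-1}g).
\end{equation}

Fix a stable co-subgroup $G$, not necessarily abelian, and a continuous
bicharacter $\Psi:G\times G\to\T$. It satisfies the 2-cocycle identity
\begin{equation}\label{cocycle}
\Psi(g,h)\Psi(gh,k)=\Psi(h,k)\Psi(g,hk).
\end{equation}
Let $\Omega$ be $\Psi$ viewed in $M\ot M$. By (\ref{cocycle}),
$\Delta_\Omega=\Omega\Delta(\cdot)\Omega^*$ is coassociative. Define $\lambda>0$ by
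$\Psi(\gamma_s,\gamma_t)=\lambda^{ist}$, and put
$$
u_t=\lambda^{it^2/2}\,\Psi(\cdot,\gamma_t^{-1}),\qquad
v_t=\lambda^{it^2/2}\,\Psi(\gamma_t^{-1},\cdot).
$$
By (\ref{stable}) and (\ref{cocycle}), $u$ is a $\sigma$-cocycle and $v$ is a
$\sigma'$-cocycle. Let $\varphi_\Omega$ and $\psi_\Omega$ be the weights given by
$$
[D\varphi_\Omega:D\varphi]_t=u_t,\qquad[D\psi_\Omega:D\psi]_t=v_t ,
$$
and let $\Lambda_\Omega$ be the canonical G.N.S. map of $\varphi_\Omega$. Finally,
set $\tilde\Omega(g,h)=\Psi(g^{-1},gh)$ and define a unitary $W_\Omega$ by
$$
W_\Omega^*=\Omega\,(\hat J\ot J)W\tilde\Omega(\hat J\ot J).
$$

\begin{theorem}[Fima--Vainerman]\label{ThmMain}
The pair $(M,\Delta_\Omega)$ is a l.c. quantum group. More precisely:
\begin{enumerate}
\item the weight $\varphi_\Omega$ is left invariant;
\item the weight $\psi_\Omega$ is right invariant;
\item the multiplicative unitary, in the G.N.S. construction
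$(H,\iota,\Lambda_\Omega)$, is $W_\Omega$;
\item the scaling group is $\tau$ and the scaling constant is $\nu$.
\end{enumerate}
\end{theorem}

\section{Twisting of locally compact quantum groups}

We keep the notation of Section \ref{Main}. Theorem \ref{ThmMain} will follow
quickly from the twisted form of (\ref{defW}).

\begin{theorem}\label{ThmGNS}
For every $x\in\NN_{\varphi_\Omega}$,
$$
(\iota\ot\Lambda_\Omega)(\Delta_\Omega(x))=W_\Omega^*(1\ot\Lambda_\Omega(x)).
$$
\end{theorem}

\begin{proof}
Let $B=B(L^2(\R))$, and let $\kappa$ be the weight on $B$ such that
$[D\kappa:D\mathrm{Tr}]_t$ is translation by $t$. Then
$\sigma^\kappa_t(f)=f(\cdot-t)$ for $f\in\Li(\R)$. Represent $B$ in standard form
on a space $K$, with conjugation $J_B$, and put
$$
N=M\ot B,\qquad\theta=\varphi\ot\kappa,\qquad\theta'=\varphi_\Omega\ot\kappa,
\qquad\beta=\Delta\ot\iota:N\to M\ot N .
$$
Also put $J_N=J\ot J_B$ and $\JJ=\hat J\ot J_N$. Leg numbers refer to
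$H\ot H\ot K$. By (\ref{WJ}), for $y\in N$ and $a\in M$,
\begin{equation}\label{WJN}
y_{23}W_{12}=W_{12}\beta(y),\qquad W_{12}^*=\JJ W_{12}\JJ,\qquad
a^*\ot1=\JJ(R(a)\ot1)\JJ .
\end{equation}
On the subalgebra $D=\Li(G\times\R)$ of $N$ we have
$$
\sigma_t^\theta(b)(h,s)=b(h\gamma_t^{-1},s-t),\qquad\beta(b)(g,h,s)=b(gh,s).
$$
Let $D_0$ be the algebra of elements of $D$ fixed by $\sigma^\theta$. On
$\Li(G)\ot D=\Li(G\times G\times\R)$, consider the $*$-automorphism
$\tilde F(g,h,s)=F(g^{-1},gh,s)$.

We first treat functions that are invariant under the modular group.

\begin{lemma}\label{Fixed}
For $x\in\NN_\theta$ and $F\in\Li(G)\ot D_0$,
$$
(\iota\ot\Lambda_\theta)(\beta(x)F^*)=\JJ W_{12}\tilde F\JJ\,(1\ot\Lambda_\theta(x)).
$$
\end{lemma}

\begin{proof}
Let $F=1$. The formula is then (\ref{defW}) when $x$ is an elementary tensor
of elements of $\NN_\varphi$ and $\NN_\kappa$. These span a core for
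$\Lambda_\theta$, so Proposition \ref{Slice}(a) gives it for all $x$.

Next let $F=a\ot b$ with $a\in\Li(G)$ and $b\in D_0$. By the case $F=1$,
Proposition \ref{Slice}(b) and (\ref{centr}),
$$
(\iota\ot\Lambda_\theta)(\beta(x)F^*)
=(1\ot J_NbJ_N)W_{12}^*(a^*\ot1)\,(1\ot\Lambda_\theta(x)).
$$
By (\ref{WJN}), the operator in front of $1\ot\Lambda_\theta(x)$ equals
$$
\JJ\,b_{23}W_{12}(R(a)\ot1)\,\JJ=\JJ\,W_{12}\beta(b)(R(a)\ot1)\,\JJ ,
$$
and $\beta(b)(R(a)\ot1)$ is the function $a(g^{-1})b(gh,s)=\tilde F(g,h,s)$.

Both $\beta(x)F^*$ and the right-hand side of the formula are conjugate linear
and $\sigma$-weakly continuous in $F$. The general case therefore follows from
Proposition \ref{Slice}(a).
\end{proof}

The next lemma reduces the theorem to this case.

\begin{lemma}\label{Coboundary}
Define unitaries $w\in D$ and $F\in\Li(G)\ot D$ by
$$
w(h,s)=u_s(h),\qquad F=w_{23}^*\,\Omega_{12}\,\beta(w).
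$$
Then $\theta'=\theta(w^*\cdot w)$, $F\in\Li(G)\ot D_0$, and
$\beta(w)\tilde Fw_{23}^*=\tilde\Omega_{12}$.
\end{lemma}

\begin{proof}
Since $\sigma_t(u_{s-t})=u_t^*u_s$, we have $\sigma_t^\theta(w)=(u_t^*\ot1)w$,
that is, $w\sigma_t^\theta(w^*)=u_t\ot1$. By (\ref{Connes}), the weights
$\theta(w^*\cdot w)$ and $\theta'$ have the same Connes cocycle with respect to
$\theta$, so they are equal.

The identity (\ref{cocycle}) with $k=\gamma_s^{-1}$ gives
$$
F(g,h,s)=\overline{\Psi(h,\gamma_s^{-1})}\,\Psi(g,h)\,\Psi(gh,\gamma_s^{-1})
=\Psi(g,h\gamma_s^{-1}).
$$
This function does not change when $(h,s)$ is replaced by
$(h\gamma_t^{-1},s-t)$. Hence $F\in\Li(G)\ot D_0$.

Finally, the tilde exchanges the functions $w_{23}=w(h,s)$ and
$\beta(w)=w(gh,s)$. So $\tilde F=\beta(w)^*\tilde\Omega_{12}w_{23}$.
\end{proof}

Let $w$ and $F$ be as in Lemma \ref{Coboundary}, and let $z\in\NN_{\theta'}$.
Then $zw\in\NN_\theta$, and the definition of $F$ gives
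$$
\beta(z)\Omega_{12}^*\,w_{23}=\beta(zw)F^* .
$$
Apply (\ref{conj}) to the slices of $\beta(z)\Omega_{12}^*$, then
Lemma \ref{Fixed}, then (\ref{conj}) to $z$:
\begin{eqnarray*}
(\iota\ot\Lambda_{\theta'})(\beta(z)\Omega_{12}^*)
&=&\JJ w_{23}\JJ\;(\iota\ot\Lambda_\theta)(\beta(zw)F^*)\\
&=&\JJ\,w_{23}W_{12}\tilde F\,\JJ\;(1\ot\Lambda_\theta(zw))\\
&=&\JJ\,w_{23}W_{12}\tilde Fw_{23}^*\,\JJ\;(1\ot\Lambda_{\theta'}(z)).
\end{eqnarray*}
By (\ref{WJN}) and Lemma \ref{Coboundary},
$$
w_{23}W_{12}\tilde Fw_{23}^*=W_{12}\beta(w)\tilde Fw_{23}^*=W_{12}\tilde\Omega_{12}.
$$
So, with $U=(\hat J\ot J)W\tilde\Omega(\hat J\ot J)$, we have proved
\begin{equation}\label{amplified}
(\iota\ot\Lambda_{\theta'})(\beta(z)\Omega_{12}^*)=U_{12}\,(1\ot\Lambda_{\theta'}(z))
\qquad(z\in\NN_{\theta'}).
\end{equation}

It remains to remove the factor $B$. Take $z=x\ot k$ with
$x\in\NN_{\varphi_\Omega}$ and $0\neq k\in\NN_\kappa$, so that
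$\beta(z)\Omega_{12}^*=\Delta(x)\Omega^*\ot k$. For any $y\in M$ we have
$\theta'(y^*y\ot k^*k)=\varphi_\Omega(y^*y)\kappa(k^*k)$. Hence
$y\ot k\in\NN_{\theta'}$ if and only if $y\in\NN_{\varphi_\Omega}$, and then
$\Lambda_{\theta'}(y\ot k)=\Lambda_\Omega(y)\ot\Lambda_\kappa(k)$. Cancelling the
nonzero vector $\Lambda_\kappa(k)$ in (\ref{amplified}), we obtain
$$
(\iota\ot\Lambda_\Omega)(\Delta(x)\Omega^*)=U(1\ot\Lambda_\Omega(x)).
$$
Since $W_\Omega^*=\Omega U$, the theorem follows on multiplying on the left by
$\Omega$, which Proposition \ref{Slice}(b) allows.
\end{proof}

\textit{Proof of Theorem \ref{ThmMain}.}
(1) Let $x\in\NN_{\varphi_\Omega}$ and $\xi\in H$. As $W_\Omega$ is unitary,
Theorem \ref{ThmGNS} and Proposition \ref{Slice}(c) give
$$
\varphi_\Omega\big((\omega_{\xi,\xi}\ot\iota)\Delta_\Omega(x^*x)\big)
=\|W_\Omega^*(\xi\ot\Lambda_\Omega(x))\|^2=\|\xi\|^2\varphi_\Omega(x^*x).
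$$
In the standard form, every element of $M_*^+$ is some $\omega_{\xi,\xi}$. So
$\varphi_\Omega$ is left invariant.

(2) By (\ref{stable}), the opposite group $G^{\op}$ is a stable co-subgroup of
$(M,\Delta^{\op})$, with the same $\gamma_t$. Twist by the bicharacter
$(g,h)\mapsto\Psi(h,g)$. The twisted comultiplication is $(\Delta_\Omega)^{\op}$,
and $\psi$ and $v_t$ take the places of $\varphi$ and $u_t$. By (1),
$\psi_\Omega$ is left invariant for $(\Delta_\Omega)^{\op}$, which means that it is
right invariant for $\Delta_\Omega$. Thus $(M,\Delta_\Omega)$ is a l.c. quantum
group.

(3) Compare Theorem \ref{ThmGNS} with (\ref{defW}) for $(M,\Delta_\Omega)$.

(4) By (\ref{tauR}) and (\ref{stable}), the identity (\ref{cocycle}) with
$k=\gamma_t^{-1}$ reads
\begin{equation}\label{key}
(1\ot u_t)\,(\tau_t\ot\sigma_t)(\Omega)=\Omega\,\Delta(u_t).
\end{equation}
The modular group of $\varphi_\Omega$ is $\sigma_t^\Omega=u_t\sigma_t(\cdot)u_t^*$.
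So (\ref{key}) and (\ref{scaling}) give
$$
(\tau_t\ot\sigma_t^\Omega)(\Delta_\Omega(x))
=\Omega\Delta(u_t)\,\Delta(\sigma_t(x))\,\Delta(u_t^*)\Omega^*
=\Delta_\Omega(\sigma_t^\Omega(x)),
$$
and $\tau$ is the scaling group of $(M,\Delta_\Omega)$. Finally, $\tau$ fixes
$u_t$, so
$$
[D(\varphi_\Omega\circ\tau_s):D(\varphi\circ\tau_s)]_t=\tau_{-s}(u_t)=u_t
=[D(\nu^{-s}\varphi_\Omega):D(\nu^{-s}\varphi)]_t .
$$
Since $\varphi\circ\tau_s=\nu^{-s}\varphi$, it follows that
$\varphi_\Omega\circ\tau_s=\nu^{-s}\varphi_\Omega$.
\hfill$\blacksquare$\medskip

\begin{remark}
We used only (\ref{cocycle}) and the fact that $u$ and $v$ are cocycles. Let
$\Psi:G\times G\to\T$ be any continuous solution of (\ref{cocycle}). Every
continuous 2-cocycle on $\R$ is the coboundary of a continuous function
\cite{Bar}, so there is a continuous $c:\R\to\T$ with
$$
c(s+t)=c(s)c(t)\Psi(\gamma_s^{-1},\gamma_t^{-1}).
$$
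In particular, $\Psi(\gamma_s^{-1},\gamma_t^{-1})$ is symmetric in $s$ and $t$.
By (\ref{cocycle}), $u_t=c(t)\Psi(\cdot,\gamma_t^{-1})$ is a $\sigma$-cocycle and
$v_t=c(t)\Psi(\gamma_t^{-1},\cdot)$ is a $\sigma'$-cocycle. With these
definitions, Theorems \ref{ThmMain} and \ref{ThmGNS} hold for $\Psi$, with the
same proofs.
\end{remark}

\section{Appendix}

Both statements below are well known. We include the proofs for completeness.

\begin{proposition}\label{Slice}
Let $\theta$ be a weight on $N$.
\begin{enumerate}
\item[(a)] The pairs $(X,T)$ with $(\iota\ot\Lambda_\theta)(X)=T$ form a linear
space, which is closed for the product of the $\sigma$-weak topologies.
\item[(b)] For such a pair, $Z\in B(H)\ot N$ and $a\in B(H)$, one has
$(\iota\ot\Lambda_\theta)(ZX(a\ot1))=ZTa$.
\item[(c)] For such a pair and $\xi\in H$, one has
$\theta\big((\omega_{\xi,\xi}\ot\iota)(X^*X)\big)=\|T\xi\|^2$.
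\end{enumerate}
\end{proposition}

\begin{proof}
(a) The maps $X\mapsto(\omega_{\xi,\eta}\ot\iota)(X)$ and
$T\mapsto(\eta^*\ot1)T\xi$ are linear and continuous into the $\sigma$-weak and
weak topologies, and the graph of $\Lambda_\theta$ is closed.

(b) For $Z=c\ot n$, use
$(\omega_{\xi,\eta}\ot\iota)(ZX(a\ot1))=n\,(\omega_{a\xi,c^*\eta}\ot\iota)(X)$.
The general case follows from (a).

(c) Let $(e_i)$ be an orthonormal basis of $H$ and
$X_i=(\omega_{\xi,e_i}\ot\iota)(X)$. Then
$(\omega_{\xi,\xi}\ot\iota)(X^*X)=\sum_iX_i^*X_i$. By normality, the value of
$\theta$ on this sum is $\sum_i\|(e_i^*\ot1)T\xi\|^2=\|T\xi\|^2$.
\end{proof}

Let $N_1$ and $N_2$ be in standard form, with conjugations $J_1,J_2$ and cones
$P_1,P_2$, and let $\theta_i$ be a weight on $N_i$. By the construction of
$\theta_1\ot\theta_2$, the closure $\Lambda_{\theta_1}\ot\Lambda_{\theta_2}$ of the
algebraic tensor product is a G.N.S. map for this weight, with modular
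conjugation $J_{12}=J_1\ot J_2$.

\begin{proposition}\label{Tensor}
The positive cone of $\Lambda_{\theta_1}\ot\Lambda_{\theta_2}$ does not depend on
$\theta_1$ and $\theta_2$. Hence all these maps are canonical for a single
standard form of $N_1\ot N_2$.
\end{proposition}

\begin{proof}
The cone of a G.N.S. map $\Lambda_\theta$ is the closure of the set of vectors
$xJ_\theta\Lambda_\theta(x)$ with $x\in\NN_\theta\cap\NN_\theta^*$. So the cone in
question contains $\xi=\xi_1\ot\xi_2$ for all $\xi_i\in P_i$. Choose $\xi_1$ and
$\xi_2$ cyclic and separating. Then so is $\xi$, and the cone is the closure of
$\{xJ_{12}x\xi\mid x\in N_1\ot N_2\}$. This set does not involve the weights.
\end{proof}

\end{document}
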